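\documentclass[12pt]{amsart}
\usepackage[centering,scale=0.75]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Permutation representations beyond smooth projective toric varieties]{Permutation representations on cohomology of singular and non-projective toric varieties}
\author{Claude}
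\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley asked whether the total cohomology of a complete simplicial toric variety is a permutation representation of every finite group acting properly on its fan. This is known for cyclic groups and for smooth projective varieties. We prove that, for every finite group and every such fan, the answer is affirmative after two barycentric subdivisions. For $p$-groups one subdivision suffices, and the conclusion holds in each degree. With no subdivision, we answer the question for all reflection groups and all elementary abelian $2$-groups. The proofs use Voronoi cells and the Krull--Schmidt theorem in place of mirror symmetry. The question in full generality remains open.
\end{abstract}

\maketitle

\section{Introduction}

A complete simplicial fan $\Sigma$, rational with respect to a lattice $N$, determines a compact toric variety $X_\Sigma$ with finite quotient singularities. Its cohomology with complex coefficients is the quotient of the Stanley--Reisner ring of $\Sigma$ by a linear system of parameters~\cite[Section 12.4]{CLS}. This description requires neither smoothness nor projectivity.

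A finite group $G$ of symmetries of $N$ and $\Sigma$ acts on $H^*(X_\Sigma)$. The action on $\Sigma$ is called \emph{proper} if the stabilizer of each cone fixes that cone pointwise. Stembridge~\cite{Stembridge} computed the graded character of $H^*(X_\Sigma)$ for proper actions. He also proved that a Weyl group acts on the cohomology of the toric variety of its chambers by a permutation representation, and he recorded the following question~\cite[Question 11.1]{Stembridge}.

\begin{question}[Stanley]\label{q:Stanley}
Let a finite group $G$ act properly on a complete simplicial rational fan $\Sigma$. Is $H^*(X_\Sigma)$, with its grading ignored, a permutation representation of $G$?
\end{question}

Browder~\cite{Browder} gave a positive answer for cyclic groups, and a positive answer in each degree for cyclic $p$-groups. He noted that a few non-cyclic abelian groups can be treated by hand, and asked for a more general approach. Related results on face numbers of symmetric polytopes are in~\cite{StanleyCS,Adin,Jorge}. Recently Gui, Qin, Shen and Xiong~\cite{GQSX} gave a positive answer for all finite groups when $X_\Sigma$ is smooth and projective, even without properness. Wuebben~\cite{Wuebben} lifted this to $K$-theory and exceptional collections for smooth toric Fano varieties. Both papers deform the cohomology ring to the Jacobian algebra of a mirror potential, and this step uses both smoothness and projectivity.

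Our main theorem applies to every finite group and assumes neither. Put $V=N\otimes\R$. A \emph{flat} is the fixed subspace $V^H$ of a subgroup $H\le G$. For a proper action each flat $Y$ is a union of cones, and we write $f(Y)$ for the number of cones of $\Sigma$ that span $Y$. For $c\ge1$ set
\begin{equation}\label{eq:nu}
\nu(c)=1+c!\,\frac{2^{c+2}-c-4}{c+2},
\end{equation}
so that $\nu(1)=2$, $\nu(2)=6$ and $\nu(3)=31$. We write $\sd$ for barycentric subdivision.

\begin{theorem}\label{thm:main}
Let a finite group $G$ act properly on a complete simplicial rational fan $\Sigma$.
\begin{enumerate}
\item Suppose that every flat $Y$ satisfies
\begin{equation}\label{eq:growth}
f(Y)\ \ge\ \sum_{Y'\subsetneq Y}\nu(\dim Y-\dim Y')\,f(Y'),
\end{equation}
where the sum is over flats. Then $H^*(X_\Sigma)$ is a permutation representation of $G$.
\item The fan $\sd^2\Sigma$ always satisfies \eqref{eq:growth}. Hence $H^*(X_{\sd^2\Sigma})$ is a permutation representation of $G$.
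\end{enumerate}
\end{theorem}

The point of the theorem is its uniformity. The constants $\nu(c)$ and the number of subdivisions do not depend on the group, the lattice or the dimension. One subdivision makes any fan simplicial and any action proper. So for an arbitrary action on an arbitrary complete rational fan, the conclusion holds after three subdivisions.

For $p$-groups we can keep the grading. Following~\cite{DD}, call an action \emph{translative} if no cone contains two distinct rays from the same orbit. Translative actions are proper.

\begin{theorem}\label{thm:p}
Let a finite $p$-group $G$ act properly on a complete simplicial rational fan $\Sigma$.
\begin{enumerate}
\item Each $H^{2i}(X_{\sd\Sigma})$ is a permutation representation of $G$.
\item If $G$ is abelian and the action is translative, then each $H^{2i}(X_\Sigma)$ is a permutation representation of $G$.
\end{enumerate}
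\end{theorem}

The third theorem lists cases in which we answer Question~\ref{q:Stanley} for the given fan.

\begin{theorem}\label{thm:cases}
Question~\ref{q:Stanley} has an affirmative answer in each of the following cases:
\begin{enumerate}
\item $G$ is an elementary abelian $2$-group;
\item $G$ is abelian with at most one non-cyclic Sylow subgroup, and the action is translative;
\item $G\subseteq\operatorname{GL}(N)$ is generated by reflections;
\item $G$ acts freely on $V\setminus\{0\}$.
\end{enumerate}
In case \textup{(1)} the conclusion holds in each degree.
\end{theorem}

We do not settle Question~\ref{q:Stanley} in full. The fans left open are those that violate \eqref{eq:growth}, so that some flat has few cones compared with its subflats.

To prove Theorem~\ref{thm:main}, we write the character of $H^*(X_\Sigma)$ as the character of a virtual $G$-set supported on the fixed loci of the compact torus $V/N$. Negative multiplicities can only come from small fixed loci lying inside larger ones. After passing to a transversal subtorus, the small loci become isolated fixed points. Such a point is the centroid of the lattice points nearest to it, so it is determined by its Voronoi cell. A volume count then bounds the number of these points independently of $G$.

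For Theorem~\ref{thm:p}, we move the rays to generic real positions. This makes the fan unimodular over a discrete valuation ring $\cO\subset\R$ of residue characteristic $p$. Its cohomology over $\cO$ is then a direct summand of a permutation module, and for a $p$-group the Krull--Schmidt theorem finishes the proof. The idea of exhibiting a toric invariant as a summand of a permutation module goes back to Merkurjev and Panin~\cite{MP}, who did so for $K_0$ of smooth projective toric varieties.

Both proofs give $G$-sets whose fixed points can be counted for non-cyclic subgroups. For elementary abelian $2$-groups this yields inequalities between $h$-vectors that extend Stanley's bound $h_i\ge\binom di$ for centrally symmetric fans (Theorem~\ref{thm:faces}).

Section~\ref{sec:2} fixes notation. Sections~\ref{sec:3}, \ref{sec:4} and~\ref{sec:5} prove the three theorems in order. Section~\ref{sec:6} treats fixed-point counts and face numbers.

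\section{Preliminaries}\label{sec:2}

\subsection{Fans with a proper action}
Let $N$ be a lattice of rank $d$ on which the finite group $G$ acts, not necessarily faithfully. Fix a $G$-invariant inner product on $V=N\otimes\R$ that is rational on $N$. Let $\Sigma$ be a complete simplicial fan on which $G$ acts properly. For $\sigma\in\Sigma$, its stabilizer $G_\sigma$ acts properly on the quotient fan $\Sigma/\sigma$ in $V/\Span\sigma$.

A vector fixed by $H\le G$ lies in the relative interior of a unique cone. That cone is $H$-stable, hence contained in $V^H$. So the cones contained in $V^H$ form a complete simplicial fan $\Sigma^H$ in $V^H$. Let $h(\Sigma^H;q)$ be its $h$-polynomial; then $h(\Sigma^H;1)=f(V^H)$. Stembridge's formula~\cite[Theorem 1.4]{Stembridge} is
\begin{equation}\label{eq:graded}
\sum_{i\ge0}\Tr\bigl(g\mid H^{2i}(X_\Sigma)\bigr)q^i
=h(\Sigma^g;q)\,\det\bigl(I-qg\mid (V^g)^\perp\bigr).
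\end{equation}
See~\cite{Gui} for actions that are not proper. Odd cohomology vanishes, so the character of $H^*(X_\Sigma)$ is
\begin{equation}\label{eq:char}
\chi_\Sigma(g)=f(V^g)\,\det\bigl(I-g\mid (V^g)^\perp\bigr).
\end{equation}
The determinant is positive, since each eigenvalue of $g$ on $(V^g)^\perp$ is $-1$ or belongs to a non-real conjugate pair. The right side of \eqref{eq:graded} depends only on the representation $V$ and on the abstract simplicial complex of $\Sigma$ with its $G$-action. In particular, we may replace $N$ by any $G$-stable lattice in $N\otimes\Q$.

The fan $\sd\Sigma$ has a ray for each nonzero $\sigma\in\Sigma$, spanned by the sum of the primitive generators of $\sigma$, and a cone for each chain of nonzero cones. The action on $\sd\Sigma$ is translative. Passing to $\sd\Sigma$ multiplies $f(Y)$ by $(\dim Y)!$.

We will twice use that a complete fan in $\R^c$ has at least $c+1$ maximal cones. Indeed, a maximal cone has at least $c$ facets, with a different neighbour across each.

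\subsection{Permutation modules}
A \emph{permutation module} over a ring is a free module of finite rank with a basis permuted by $G$. Permutation modules are closed under sums, tensor products, restriction and induction. We need the following standard fact.

\begin{lemma}\label{lem:KS}
Let $G$ be a $p$-group, and let $\widehat\cO$ be a complete discrete valuation ring of residue characteristic $p$. Every direct summand of a permutation $\widehat\cO G$-module is a permutation module. If $G$ is abelian, a permutation module determines its $G$-set up to isomorphism.
\end{lemma}
\begin{proof}
Let $k$ be the residue field. Every nonzero $kG$-module has a nonzero fixed vector, and the fixed space of $k[G/H]$ is a line. So $\widehat\cO[G/H]$ is indecomposable. Now apply the Krull--Schmidt theorem~\cite[Section 6]{CR}. If $G$ is abelian, then $H$ is the kernel of the action on $\widehat\cO[G/H]$.
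\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:3}

Let $T=V/N$. For a rational subspace $Y\subseteq V$, let $T_Y\subseteq T$ be the image of $Y^\perp$, and put $T_\sigma=T_{\Span\sigma}$. For $H\le G$, the fixed locus $T^H$ is a closed subgroup whose identity component is the image of $V^H$.

A \emph{layer} is a connected component $Z$ of some $T^H$. Its \emph{direction} is the flat $V_Z=V^H$. There are finitely many layers, and distinct layers with the same direction are disjoint. If $Y\subseteq V_Z$ is rational, then $Z\cap T_Y$ is a nonempty finite union of tori of dimension $\dim V_Z-\dim Y$. Put
\[
n(Z)=|Z\cap T_{V_Z}|,\qquad b(Z)=f(V_Z)\,n(Z),
\]
and define integers $m(Z)$ recursively by
\begin{equation}\label{eq:m}
b(Z)=\sum_{Z'\subseteq Z}m(Z'),
\end{equation}
where the sum is over layers. Let $G_Z$ and $H_Z$ be the setwise and pointwise stabilizers of $Z$.

\begin{lemma}\label{lem:div}
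The integer $m(Z)$ is divisible by $|G_Z/H_Z|$.
\end{lemma}
\begin{proof}
Consider the $G$-space
\[
\Lambda=\{(\sigma,x):\sigma\in\Sigma,\ x\in T_\sigma\},
\]
a disjoint union of tori. These are the tori that occur in the skeleton of~\cite{FLTZ}, and the computation below parallels~\cite[Section 4]{GQSX}. For $(\sigma,x)\in\Lambda$ with stabilizer $K$, let $Z(\sigma,x)$ be the component of $T^K$ through $x$. We claim that
\[
Z(\sigma,x)\subseteq Z\iff \sigma\subseteq V_Z\text{ and }x\in Z.
\]
If the left side holds, then $x\in Z$, and $\sigma\subseteq V^K\subseteq V_Z$ by properness. If the right side holds, then $H_Z\subseteq K$. Hence $Z(\sigma,x)$ lies in the component of $T^{H_Z}$ through $x$, which is $Z$.

Thus the locus where $Z(\sigma,x)\subseteq Z$ is the disjoint union of the sets $Z\cap T_\sigma$ with $\sigma\subseteq V_Z$. Tori of positive dimension have Euler characteristic zero, so this locus has Euler characteristic $b(Z)$. By \eqref{eq:m} and additivity, $m(Z)$ is the compactly supported Euler characteristic of
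\[
\Lambda_Z=\{(\sigma,x)\in\Lambda:Z(\sigma,x)=Z\}.
\]
The stabilizer of a point of $\Lambda_Z$ contains $H_Z$ and fixes $Z$ pointwise. So $G_Z/H_Z$ acts freely on $\Lambda_Z$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:S}
Define a virtual $G$-set by
\[
S=\sum_{Z}\frac{m(Z)}{|G_Z/H_Z|}\,[G/H_Z],
\]
where $Z$ runs over representatives of the $G$-orbits of layers. For every subgroup $H\le G$,
\begin{equation}\label{eq:marks}
|S^H|=f(V^H)\,\bigl|T^H\cap T_{V^H}\bigr|.
\end{equation}
The character of $S$ is $\chi_\Sigma$. In particular, $H^*(X_\Sigma)$ is a permutation representation if all $m(Z)$ are nonnegative.
\end{prop}
\begin{proof}
The number of $H$-fixed points of $G/H_Z$ is $|G_Z/H_Z|$ times the number of layers in the orbit of $Z$ that lie in $T^H$. Therefore $|S^H|=\sum_{Z\subseteq T^H}m(Z)$. Group these layers by the component of $T^H$ containing them and apply \eqref{eq:m}. This gives \eqref{eq:marks}. For $H=\langle g\rangle$, the set $T^g\cap T_{V^g}$ is the kernel of $I-g$ on the torus $T_{V^g}$. It has $\det(I-g\mid(V^g)^\perp)$ elements, so $|S^g|=\chi_\Sigma(g)$ by \eqref{eq:char}.
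\end{proof}

The next estimate is the main step. It does not involve the fan.

\begin{prop}\label{prop:Voronoi}
Let $Z$ be a layer, and let $Y\subsetneq V_Z$ be a flat of codimension $c$ in $V_Z$. Then
\[
\sum_{Z'\subseteq Z,\ V_{Z'}=Y}n(Z')\ \le\ \nu(c)\,n(Z).
\]
\end{prop}
\begin{proof}
Call a point of $Z\cap T_Y$ \emph{special} if it lies on a layer $Z'\subseteq Z$ with direction $Y$. The left side is the number of special points. Since $Z\cap T_{V_Z}\subseteq Z\cap T_Y$, it suffices to prove that each component $Z_0$ of $Z\cap T_Y$ contains at most $\nu(c)\,n_0$ special points, where $n_0=|Z_0\cap T_{V_Z}|$.

Put $U=Y^\perp$, $N'=N\cap U$ and $E=U\cap V_Z$. Then $T_Y=U/N'$, $U=E\oplus V_Z^\perp$ and $\dim E=c$. Let $\pi:U\to E$ be the orthogonal projection, and consider the lattices
\[
\Gamma_0=N\cap E\ \subseteq\ \Gamma=\pi(N')
\]
in $E$. Choose $a\in V_Z^\perp$ such that $a+E$ maps onto $Z_0$. The map $w\mapsto a+w$ identifies $E/\Gamma_0$ with $Z_0$. The point $a+w$ maps into $T_{V_Z}$ exactly when $w\in\Gamma$. Hence
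\[
n_0=[\Gamma:\Gamma_0].
\]

\emph{Step 1: special points are centroids.} For $u\in U$, let $D(u)$ be the finite set of points of $N'$ nearest to $u$. Suppose that $u$ lifts a special point. This point is fixed by a subgroup $K$ with $V^K=Y$, so $K$ acts on $U$ with $U^K=0$. For $g\in K$, the isometry $v\mapsto u+g(v-u)$ fixes $u$. It preserves $N'$, because $u-gu\in N'$. It therefore permutes $D(u)$ and fixes the centroid of $D(u)$. The only common fixed point of these isometries is $u$. So $u$ is the centroid of $D(u)$.

\emph{Step 2: a periodic subdivision.} For $w\in E$ and $\lambda\in N'$,
\[
|a+w-\lambda|^2=|w|^2+|a-\lambda|^2-2\langle w,\pi\lambda\rangle.
\]
Lift each $\lambda\in N'$ to the point $(\pi\lambda,|a-\lambda|^2)\in E\times\R$. Since $|a-\lambda|^2\ge|\pi\lambda|^2$, the lower faces of the convex hull of these points are polytopes. They project to a locally finite polyhedral subdivision $\mathcal D$ of $E$ with vertices in $\Gamma$, a weighted Delaunay subdivision. Translation by an element of $\Gamma_0$ changes the heights by an affine function of $\pi\lambda$. So $\mathcal D$ is $\Gamma_0$-periodic.

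By the displayed identity, $D(a+w)$ is the set of all $\lambda$ whose lifts lie on one lower face. Let $F(w)\in\mathcal D$ be the projection of that face. Then $F(w)$ determines $D(a+w)$, and $F(w+\gamma)=F(w)+\gamma$ for $\gamma\in\Gamma_0$. By Step~1, the map $w\mapsto F(w)$ embeds the special points of $Z_0$ into the set of cells of $\mathcal D$ modulo $\Gamma_0$.

\emph{Step 3: counting cells modulo $\Gamma_0$.} There are at most $n_0$ vertices. Normalize volume so that a unimodular simplex of $\Gamma$ has volume $1$. The $c$-cells then have total volume $c!\,n_0$. A $c$-cell of volume $v$ can be triangulated by at most $v$ lattice simplices, so it has at most $v\binom{c+1}{j+1}$ faces of dimension $j$. Each $j$-cell lies in at least $c-j+1$ cells of dimension $c$. Hence the number of $j$-cells is at most
\[
\frac{c!\,n_0}{c-j+1}\binom{c+1}{j+1}=\frac{c!\,n_0}{c+2}\binom{c+2}{j+1}.
\]
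Since $\sum_{j=1}^c\binom{c+2}{j+1}=2^{c+2}-c-4$, the total number of cells is at most $\nu(c)\,n_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) We show that $m(Z)\ge0$ by induction on $\dim Z$. A layer $Z'\subsetneq Z$ has smaller dimension, so $0\le m(Z')\le b(Z')$ by induction and \eqref{eq:m}. Proposition~\ref{prop:Voronoi} gives
\[
m(Z)\ \ge\ b(Z)-\sum_{Z'\subsetneq Z}b(Z')\ \ge\ n(Z)\Bigl(f(V_Z)-\sum_{Y\subsetneq V_Z}\nu(\dim V_Z-\dim Y)f(Y)\Bigr).
\]
This is nonnegative by \eqref{eq:growth}. Now apply Proposition~\ref{prop:S}.

(2) Let $Y$ be a flat of dimension $k$, and let $f$ refer to $\Sigma$. A cone of codimension $c$ in $Y$ lies in at least $c+1$ cones that span $Y$. So there are at most $f(Y)\binom kc/(c+1)$ such cones. This also bounds the sum of $f(Y')$ over the flats $Y'$ of codimension $c$ in $Y$. Two subdivisions multiply $f(Y')$ by $((\dim Y')!)^2$. Thus \eqref{eq:growth} holds for $\sd^2\Sigma$ provided that
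\[
\sum_{c=1}^k a_c\,\frac{(k-c)!}{k!}\le1,\qquad\text{where } a_c=\frac{\nu(c)}{(c+1)!}.
\]
We have $a_1=a_2=1$, so the sum equals $1$ for $k=1$ and $k=2$. For $c\ge3$, formula \eqref{eq:nu} gives $a_c\le 2^{c+2}/((c+1)(c+2))\le2^c/5$. For $k\ge3$ the sum is therefore at most
\[
\frac13+\frac16+\sum_{c\ge3}\frac{2^c}{5\,c!}=\frac12+\frac{e^2-5}{5}<1.\qedhere
\]
\end{proof}

\begin{remark}
The constants $\nu(1)=2$ and $\nu(2)=6$ in Proposition~\ref{prop:Voronoi} are optimal. They are attained with $Z=T$ and $Y=0$ by the Weyl groups of types $A_1$ and $G_2$. For $G_2$ the special points are the origin, the three points of order two, and two points of order three.
\end{remark}

\section{Proof of Theorem \ref{thm:p}}\label{sec:4}

Fix a prime $p$. Given algebraically independent real numbers $t_1,\dots,t_r$ with $r\ge1$, put
\[
\cO=\Z[t_1,\dots,t_r]_{(p)}\subset\R,\qquad L=N\otimes\cO\subset V.
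\]
Then $\cO$ is a discrete valuation ring with uniformizer $p$ and infinite residue field. Let $\widehat\cO$ be its completion. A fan in $V$ is \emph{$\cO$-smooth} if each of its cones is generated by part of an $\cO$-basis of $L$.

Let $\cP=\operatorname{Sym}_\cO(L^*)$, regarded as a ring of functions on $V$, and let $\cP_+$ be its ideal of positive degree. For an $\cO$-smooth fan $\Phi$, let $R(\Phi)$ be the ring of functions on the support of $\Phi$ that agree on each cone with an element of $\cP$. This is the Stanley--Reisner ring of $\Phi$ over $\cO$. Put
\[
A(\Phi)=R(\Phi)/\cP_+R(\Phi).
\]

If $\Phi$ is complete, then $R(\Phi)$ is a free $\cP$-module of finite rank. Modulo $p$ this follows from Reisner's theorem, because $L^*$ gives a linear system of parameters~\cite[Chapters II and III]{StanleyCCA}. A homogeneous basis then lifts by Nakayama's lemma. Likewise, if $\Phi$ subdivides a single cone $\tau$, then $R(\Phi)$ is free over the ring $\cP_\tau$ of restrictions of $\cP$ to $\tau$.

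Suppose that $G$ acts properly on the complete fan $\Phi$. Then the $g$-fixed monomials of $R(\Phi)$ are those of $R(\Phi^g)$. By freeness, the graded character of $A(\Phi)$ is the right side of \eqref{eq:graded}. If $\Phi$ is a smooth rational fan, then $A(\Phi)=H^*(X_\Phi;\Z)\otimes\cO$ by~\cite[Theorem 12.4.4]{CLS}.

The next statement is an equivariant and integral form of the locality formula for $h$-vectors~\cite{StanleyLocal}. Its proof follows that of the decomposition theorem for fans~\cite{BBFK,BL}.

\begin{prop}\label{prop:decomp}
Let $\Phi$ be a complete $\cO$-smooth fan with a proper action of a finite group $G$, and let $\Phi'$ be a $G$-stable $\cO$-smooth refinement. There is an isomorphism of graded $\cO G$-modules
\[
A(\Phi')\ \cong\ \bigoplus_{\sigma\in\Phi/G}\Ind_{G_\sigma}^G\bigl(\cO[B_\sigma]\otimes A(\Phi/\sigma)\bigr).
\]
Here $B_\sigma$ is a finite graded set with trivial $G_\sigma$-action, and its generating function $\ell_\sigma(q)$ depends only on the subdivision of $\sigma$. For the zero cone $\ell_0=1$, so $A(\Phi)$ is a direct summand of $A(\Phi')$.
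\end{prop}
\begin{proof}
For a subfan $\Psi\subseteq\Phi$, write $R'(\Psi)$ for the ring of the part of $\Phi'$ that subdivides $\Psi$. We construct finite sets $B_\sigma$ of homogeneous elements of $R(\Phi')$ with the following properties:
\begin{itemize}
\item[(a)] each $\beta\in B_\sigma$ vanishes on the cones of $\Phi$ that do not contain $\sigma$;
\item[(b)] for each $\tau\in\Phi$, the elements of $\bigsqcup_{\sigma\subseteq\tau}B_\sigma$ restrict to a $\cP_\tau$-basis of $R'(\tau)$;
\item[(c)] $gB_\sigma=B_{g\sigma}$ for all $g\in G$, and $G_\sigma$ fixes each element of $B_\sigma$.
\end{itemize}
If (a) and (b) hold on a subfan $\Psi$, then
\begin{equation}\label{eq:expand}
R'(\Psi)=\bigoplus_{\sigma\in\Psi}\ \bigoplus_{\beta\in B_\sigma}\beta\cdot R(\Star_\Psi\sigma),
\end{equation}
where $\Star_\Psi\sigma$ consists of the cones of $\Psi$ containing $\sigma$ and their faces. Indeed, expand a function on each cone in the basis (b). By (a) and uniqueness, the coefficients of $\beta\in B_\sigma$ on the various cones containing $\sigma$ agree on overlaps.

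We construct the functions on the skeleta of $\Phi$, starting with $B_0=\{1\}$. Suppose they are defined on all cones of dimension less than $k$. Let $\tau$ represent an orbit of $k$-dimensional cones. The restriction $R'(\tau)\to R'(\partial\tau)$ is surjective. For $\sigma\subsetneq\tau$, extend each $\beta\in B_\sigma$ homogeneously to $\tau$. Extend the other functions already constructed by zero.

Each ring $R(\Star_{\partial\tau}\sigma)$ is a graded quotient of $\cP_\tau$ with degree zero part $\cO$. So \eqref{eq:expand} shows that the elements of $\bigsqcup_{\sigma\subsetneq\tau}B_\sigma$ give an $\cO$-basis of the target of the surjection
\[
R'(\tau)/\cP_+R'(\tau)\longrightarrow R'(\partial\tau)/\cP_+R'(\partial\tau).
\]
The kernel is a free $\cO$-module, spanned by the classes of functions vanishing on $\partial\tau$. Let $B_\tau$ be a set of such homogeneous functions that gives a basis of the kernel, extended by zero to the rest of the $k$-skeleton. Since $R'(\tau)$ is free over $\cP_\tau$, property (b) holds for $\tau$.

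Transport these choices to the other cones in the orbit of $\tau$. This is well defined, because $G_\tau$ fixes $\tau$ pointwise and fixes each element of $B_\sigma$ for $\sigma\subseteq\tau$. This completes the construction.

Finally, reduce \eqref{eq:expand} for $\Psi=\Phi$ modulo $\cP_+$. The ring $R(\Star_\Phi\sigma)$ is a polynomial ring over $R(\Phi/\sigma)$ in the variables of the rays of $\sigma$. The linear forms dual to the generators of $\sigma$ eliminate these variables. So pullback induces a $G_\sigma$-equivariant isomorphism $A(\Phi/\sigma)\cong A(\Star_\Phi\sigma)$.
\end{proof}

\begin{lemma}\label{lem:common}
Any two complete $\cO$-smooth fans in $V$ with proper $G$-actions have a common $G$-stable $\cO$-smooth refinement.
\end{lemma}
\begin{proof}
The pairwise intersections of their cones form a polyhedral fan $\Pi$, defined over the fraction field of $\cO$. The action on $\Pi$ is proper, as it is on any $G$-stable refinement of a fan with a proper action. For $\tau\in\Pi$, the module $L_\tau=L\cap\Span\tau$ is a direct summand of $L$ of rank $\dim\tau$.

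Let $\tau\ne0$. As the residue field is infinite, there is a vector $v_\tau\in L_\tau$ whose reduction modulo $p$ avoids $L_{\tau'}/pL_{\tau'}$ for every proper face $\tau'$. Add to it a large power of $p$ times a vector of $L$ in the relative interior of $\tau$. This keeps its reduction and puts $v_\tau$ in the relative interior. By properness we can arrange that $v_{g\tau}=gv_\tau$.

Subdivide $\Pi$ barycentrically using these vectors. Along any chain of cones, the $v_\tau$ are linearly independent modulo $p$. So the result is $\cO$-smooth.
\end{proof}

Let $\zeta_m$ be a primitive $m$-th root of unity, and let $\mu_m=\langle\zeta_m\rangle$. Call the $G$-lattice $N$ \emph{$p$-monomial} if $N\cong\Z[\zeta_p]^n\oplus\Z^s$, where $G$ acts through $\mu_p\wr\mathfrak S_n$ on the first summand and trivially on the second.

\begin{lemma}\label{lem:model}
If $N$ is $p$-monomial, there is a smooth complete rational fan $\Phi_0$ with a proper $G$-action that has the following property:
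\begin{itemize}
\item[$(*)$] for every cone $\sigma$ and every $i$, the group $H^{2i}(X_\sigma;\Z)$ of the orbit closure $X_\sigma$ is a permutation $G_\sigma$-module.
\end{itemize}
\end{lemma}
\begin{proof}
The $p$-th roots of unity in $\Z[\zeta_p]$ generate the rays of a fan of $\mathbb P^{p-1}$. So $G$ preserves a fan of $(\mathbb P^{p-1})^n\times(\mathbb P^1)^s$. This fan satisfies $(*)$: its orbit closures are products of projective spaces, and the monomials in the hyperplane classes are permuted.

Let $\Phi_0$ be its barycentric subdivision, on which $G$ acts properly. It is obtained by star subdivisions of the original cones in decreasing order of dimension. At each stage we subdivide a $G$-stable set $\mathcal T$ of cones, no two of which lie in a common cone. We check that such a step preserves $(*)$.

If the cone $\sigma$ survives, then its new orbit closure is the blow-up of $X_\sigma$ along the disjoint subvarieties $X_{\sigma+\tau}$, where $\tau\in\mathcal T$ and $\sigma+\tau$ is a cone. By the blow-up formula, its cohomology is a sum of $H^*(X_\sigma;\Z)$ and shifts of modules induced from the $H^*(X_{\sigma+\tau};\Z)$.

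A new cone is spanned by the new ray in some $\tau\in\mathcal T$ and a surviving cone $\sigma$. Its orbit closure is a projective bundle over $X_{\sigma+\tau}$. Its stabilizer fixes the class of the exceptional divisor, and the powers of this class give a basis of the cohomology of each fibre. By the Leray--Hirsch theorem, the cohomology of the bundle is equivariantly a sum of shifts of $H^*(X_{\sigma+\tau};\Z)$.
\end{proof}

\begin{prop}\label{prop:perm}
Let $G$ be a $p$-group, let $N$ be $p$-monomial, and let $\Phi$ be a complete $\cO$-smooth fan with a proper $G$-action. Then each graded piece of $A(\Phi)\otimes\widehat\cO$ is a permutation module.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:common}, the fans $\Phi$ and $\Phi_0$ have a common $G$-stable $\cO$-smooth refinement $\Phi'$. Apply Proposition~\ref{prop:decomp} to $\Phi'$ and $\Phi_0$. By Lemma~\ref{lem:model}, each graded piece of $A(\Phi')$ is a permutation module. Apply it again to $\Phi'$ and $\Phi$. This shows that $A(\Phi)$ is a graded direct summand of $A(\Phi')$. Now use Lemma~\ref{lem:KS}.
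\end{proof}

It remains to make a singular fan $\cO$-smooth. A basis of $N$ is \emph{adapted} to a cone $\sigma$ if, for each ray $\rho$ of $\sigma$, the sublattice $N^{G_\rho}$ is spanned by part of the basis.

\begin{lemma}\label{lem:smooth}
Let a finite group $G$ act translatively on a complete simplicial rational fan $\Sigma$. Suppose that each maximal cone has an adapted basis. Then, for a suitable ring $\cO$ as above, there is a complete $\cO$-smooth $G$-stable fan with the same simplicial complex as $\Sigma$ and the same $G$-action on it.
\end{lemma}
\begin{proof}
For a representative $\rho$ of each orbit of rays, choose a vector in $V^{G_\rho}$ close to the generator of $\rho$. Do this so that the coordinates $t_1,\dots,t_r$ of all these vectors, in bases of the lattices $N^{G_\rho}$, are algebraically independent. Extend the choice equivariantly. A sufficiently small perturbation of the generators of a complete simplicial fan gives a complete fan with the same simplicial complex.

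Let $\rho_1,\dots,\rho_d$ be the rays of a maximal cone. The determinant of their new generators is a polynomial $\delta\in\Z[t_1,\dots,t_r]$. We must show that $p$ does not divide $\delta$. Expand the determinant of the old generators in an adapted basis $e_1,\dots,e_d$. Some term is nonzero, so after reordering we have $e_i\in N^{G_{\rho_i}}$ for all $i$. The rays $\rho_i$ lie in distinct orbits. We can therefore specialize the variables to integers so that the generator of each $\rho_i$ becomes $e_i$. Then $\delta$ takes the value $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
By \eqref{eq:graded}, Proposition~\ref{prop:perm} and Lemma~\ref{lem:smooth}, it suffices to find a $p$-monomial lattice in $N\otimes\Q$ for which each maximal cone has an adapted basis.

(1) Write $d=n(p-1)+s$ with $0\le s<p-1$. Every finite $p$-subgroup of $\operatorname{GL}_d(\Q)$ is conjugate to a subgroup of $\mu_p\wr\mathfrak S_n$, acting on $\Q(\zeta_p)^n\oplus\Q^s$; see~\cite[Sections 1.4 and 1.5]{Serre}. So we may assume that $N$ is $p$-monomial. A maximal cone of $\sd\Sigma$ corresponds to a chain $\sigma_1\subset\dots\subset\sigma_d$, and its rays have stabilizers $G_{\sigma_i}$. Properness gives $G_{\sigma_1}\supseteq\dots\supseteq G_{\sigma_d}$. The fixed lattices of these groups form a chain of saturated sublattices, so an adapted basis exists.

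(2) For any abelian group $G$, the representation $N\otimes\Q$ is a sum of cyclotomic fields on which $G$ acts by roots of unity. So we may take
\begin{equation}\label{eq:cyclo}
N=\bigoplus_j\Z[\zeta_{m_j}].
\end{equation}
Each $N^H$ is a sum of some of these summands. Hence a union of bases of the summands is adapted to every cone. If $p^a$ divides $m$ and $a\ge1$, then $\Z[\zeta_m]$ is free over $\Z[\zeta_{p^a}]$. The latter has the basis $\zeta_{p^a}^i$, $0\le i<p^{a-1}$, over $\Z[\zeta_p]$, and $\mu_{p^a}$ permutes this basis up to factors in $\mu_p$. So \eqref{eq:cyclo} is $p$-monomial for the Sylow $p$-subgroup of $G$, which here is $G$ itself.
\end{proof}

\section{Proof of Theorem \ref{thm:cases}}\label{sec:5}

\subsection{Elementary abelian $2$-groups}
Suppose that rays $\rho$ and $g\rho$ lie in a common cone. As $g^2=1$, the face they span is $g$-stable, so $g\rho=\rho$ by properness. Thus the action is translative, as observed in~\cite{DD}. Theorem~\ref{thm:p}(2) now gives case (1) in each degree.

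\subsection{Abelian groups with one non-cyclic Sylow subgroup}
Write $G=P\times C$, where $P$ is a $p$-group and $C$ is cyclic of order prime to $p$. We use induction on $|C|$, in the spirit of~\cite{Browder}. For $x\in P$ and $y\in C$, the value $\chi_\Sigma(xy)$ depends only on $x$ and $\langle y\rangle$, because $\chi_\Sigma$ is a rational character. By M\"obius inversion, there are unique functions $\phi_D$ on $P$, indexed by the subgroups $D\le C$, with
\[
\chi_\Sigma(xy)=\sum_{D\ni y}\phi_D(x).
\]
Let $\chi_D(xy)$ equal $\phi_D(x)$ if $y\in D$, and $0$ otherwise. Then $\chi_\Sigma=\sum_D\chi_D$. We show that each $\chi_D$ is a permutation character.

First let $D=1$. Take the lattice \eqref{eq:cyclo}, and let $\Phi$ be the $\cO$-smooth fan given by Lemma~\ref{lem:smooth}. Let $\cO'$ be a finite unramified extension of $\widehat\cO$ containing the $|C|$-th roots of unity. By Proposition~\ref{prop:perm}, $A(\Phi)\otimes\cO'$ is a permutation $P$-module. The eigenspace of a faithful character of $C$ is a direct summand, and its character on $P$ is $\phi_1/|C|$. By Lemma~\ref{lem:KS}, this is the character of a $P$-set. The product of that set with the regular $C$-set has character $\chi_1$.

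Now let $D\ne1$. The group $G/D$ acts translatively on $\Sigma^D$. By induction, $\chi_{\Sigma^D}$ is the character of a $G$-set $S_1$. Let $S_2$ be the finite $G$-set $T^D\cap T_{V^D}$. If $D\subseteq\langle y\rangle$, then $D\subseteq\langle xy\rangle$. Hence $|S_2^{xy}|=\det(I-xy\mid(V^D)^\perp)$, and \eqref{eq:char} gives
\[
|(S_1\times S_2)^{xy}|=\chi_\Sigma(xy).
\]
A point is fixed by $xy$ exactly when it is fixed by both $x$ and $y$. By M\"obius inversion over the subgroups of $C$ containing $D$, the points of $S_1\times S_2$ whose stabilizer in $C$ equals $D$ form a $G$-set with character $\chi_D$. This proves case (2).

\subsection{Reflection groups}
The group $G$ is a Weyl group, possibly with $V^G\ne0$. Each reflecting hyperplane is a flat. So $\Sigma$ subdivides every closed face $F$ of the reflection arrangement. Let $f(F)$ be the number of cones of dimension $\dim F$ contained in $F$. The faces of $F$ form a Boolean lattice. Put
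\[
\ell(F)=\sum_{F'\subseteq F}(-1)^{\dim F-\dim F'}f(F'),\qquad\text{so that}\qquad f(F)=\sum_{F'\subseteq F}\ell(F').
\]

We claim that $\ell(F)\ge0$. When $V^G=0$, this is the nonnegativity of local $h$-vectors~\cite{StanleyLocal}. In general, identify $F$ rationally with $\R^s\times\R^k_{\ge0}$, and reflect its subdivision in the last $k$ coordinate hyperplanes. The result is a complete simplicial fan with a proper action of $\{\pm1\}^k$. Let $F_I$ be the face on which the coordinates in $I$ vanish. By \eqref{eq:char}, the element negating these coordinates has trace $2^kf(F_I)$ on cohomology. So $\ell(F)$ is the multiplicity of the determinant character, which proves the claim.

The stabilizer $G_F$ is a parabolic subgroup. Let $\theta_F$ be its character on the cohomology of the toric variety of its Weyl chambers in $V/\Span F$. This is a permutation character by Stembridge's theorem~\cite{Stembridge}, or by~\cite[Theorem 1.2]{GQSX}. For $g\in G$, the flat $V^g$ is an intersection of reflecting hyperplanes. Therefore
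\[
f(V^g)=\sum_{F\subseteq V^g}\ell(F)\cdot\#\{F'\supseteq F:\Span F'=V^g\}.
\]
Multiply by $\det(I-g\mid(V^g)^\perp)$, and apply \eqref{eq:char} to $\Sigma$ and to each Weyl fan. We obtain
\[
\chi_\Sigma=\sum_F\ell(F)\,\Ind_{G_F}^G\theta_F,
\]
where $F$ runs over the faces of one chamber. This proves case (3).

\subsection{Free actions}
We may assume $d\ge1$. Every layer other than $T$ is a point with nontrivial stabilizer and with $m=1$. By Proposition~\ref{prop:S}, $\chi_\Sigma$ is $m(T)/|G|$ times the regular character plus a sum of characters $\Ind_H^G1$ with $H\ne1$. An irreducible constituent $\psi$ of $V\otimes\C$ has no nonzero vector fixed by such an $H$. Its multiplicity in $\chi_\Sigma$ is therefore $\psi(1)\,m(T)/|G|$. So $m(T)\ge0$, which proves case (4).

\section{Fixed-point counts and face numbers}\label{sec:6}

The character of a $G$-set records the fixed points of cyclic subgroups only. For the $G$-set of Theorem~\ref{thm:main}, formula \eqref{eq:marks} counts the fixed points of every subgroup. We now prove a graded version for elementary abelian $2$-groups.

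\begin{theorem}\label{thm:faces}
Let an elementary abelian $2$-group $G$ act properly on a complete simplicial rational fan $\Sigma$ of dimension $d$. There are finite $G$-sets $S_i$ with $H^{2i}(X_\Sigma)\cong\C[S_i]$ such that, for every $H\le G$,
\begin{equation}\label{eq:gradedmarks}
\sum_i|S_i^H|\,q^i=h(\Sigma^H;q)\,(1+q)^{d-\dim V^H}.
\end{equation}
Consequently, writing $|H|=2^{r(H)}$, the polynomial
\begin{equation}\label{eq:ineq}
\sum_{H\le G}(-1)^{r(H)}\,2^{\binom{r(H)}2}\,h(\Sigma^H;q)\,(1+q)^{d-\dim V^H}
\end{equation}
has nonnegative coefficients, all divisible by $|G|$.
\end{theorem}
\begin{proof}
As in Section~\ref{sec:4}, replace $\Sigma$ by an $\cO$-smooth fan $\Phi$, where $p=2$ and $L$ has a basis of eigenvectors for $G$. By Proposition~\ref{prop:perm} and Lemma~\ref{lem:KS}, $A(\Phi)\otimes\widehat\cO$ determines a graded $G$-set. Let $\varepsilon_H(\Phi)$ be the difference between the two sides of \eqref{eq:gradedmarks} for this set. We prove that $\varepsilon_H(\Phi)=0$ by induction on $d$.

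The inductive hypothesis applies to $G_\sigma$ acting on $\Phi/\sigma$ for $\sigma\ne0$. Indeed, $L\cap\Span\sigma$ is a direct summand of $L^{G_\sigma}$, so the quotient lattice again has a basis of eigenvectors. Let $\Phi'$ be a $G$-stable $\cO$-smooth refinement of $\Phi$. Proposition~\ref{prop:decomp} computes the $G$-set of $\Phi'$. Applied to the fixed subfans, it also gives
\[
h(\Phi'^H;q)=\sum_{\sigma\in\Phi^H}\ell_\sigma(q)\,h(\Phi^H/\sigma;q),
\]
with the same polynomials $\ell_\sigma$. Hence
\[
\varepsilon_H(\Phi')=\sum_{\sigma\in\Phi^H}\ell_\sigma(q)\,\varepsilon_H(\Phi/\sigma)=\varepsilon_H(\Phi).
\]
By Lemma~\ref{lem:common}, we may therefore assume that $\Phi$ is the fan of coordinate orthants. Then $G$ acts trivially on $A(\Phi)$, and both sides of \eqref{eq:gradedmarks} equal $(1+q)^d$.

The M\"obius function of the subgroup lattice is $\mu(1,H)=(-1)^{r(H)}2^{\binom{r(H)}2}$. So the coefficient of $q^i$ in \eqref{eq:ineq} is the number of points of $S_i$ with trivial stabilizer.
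\end{proof}

For $G=\{\pm I\}$, the theorem gives $h_i\ge\binom di$, which is Stanley's inequality~\cite{StanleyCS}. For every nontrivial $G$, the polynomial \eqref{eq:ineq} vanishes for the fan of coordinate orthants, so the inequalities are sharp.

\begin{remark}
For these groups the permutation property is not detected by cyclic subgroups. Let $G=(\Z/2\Z)^4$, let $g_1,\dots,g_4$ be a basis, and put $g_5=g_1g_2g_3g_4$. Every linear character of $G$ is trivial on some $g_i$. Hence
\[
\chi=\sum_{i=1}^5\Ind_{\langle g_i\rangle}^G1-\Ind_1^G1
\]
is the character of a representation. It takes the value $24$ at the identity, $8$ at each $g_i$, and $0$ elsewhere. Its restriction to each cyclic subgroup is a permutation character. In a $G$-set with character $\chi$, however, the five fixed sets of the $g_i$ would be disjoint, because $\chi(g_ig_j)=0$ for $i\ne j$. This would require at least $40$ points. Theorem~\ref{thm:cases}(1) shows that $\chi$ cannot occur as the character of $H^*(X_\Sigma)$, or of any $H^{2i}(X_\Sigma)$, for a proper action.
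\end{remark}

\end{document}
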